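\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\e}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Asymptotics without parametrices for the pole-free solution\\
to the second member of the Painlev\'e I hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a new proof of Claeys' algebraic and elliptic asymptotics for the
real pole-free solution $y(x,t)$ to the ${\rm P}_{\rm I}^2$ equation. It needs
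no opening of lenses, no global or local parametrices, and no small-norm
theory. A positivity property of the wave function and the maximum principle
determine the limiting spectral curve. Cauchy's theorem then gives the
algebraic asymptotics, and two winding numbers give the elliptic asymptotics,
phase included. In both regions the error is $\bigO(|t|^{-5/4})$.
\end{abstract}

\section{Introduction}
We consider the ${\rm P}_{\rm I}^2$ equation
\begin{equation}\label{PI2}
x=ty-\left(\frac16y^3+\frac1{24}(y_x^2+2yy_{xx})+\frac1{240}y_{xxxx}\right)
\end{equation}
and its solution $y(x,t)$, constructed by Claeys and Vanlessen \cite{CV},
which is real and pole-free for real $x,t$ and behaves like $\mp|6x|^{1/3}$ as
$x\to\pm\infty$. Br\'ezin, Marinari, and Parisi \cite{BMP} predicted this
solution for $t=0$. Dubrovin \cite{D} proposed it as the universal profile of a
dispersive wave at the moment of breaking, which was confirmed for the KdV
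equation in \cite{CG}.

For large $t>0$ the solution oscillates in a zone that was described formally
by Gurevich and Pitaevskii \cite{GP} and Potemin \cite{Pot}; see \cite{GST}
for the phase. Claeys \cite{C} proved asymptotics inside and outside this zone
by the Deift/Zhou steepest descent method \cite{DZ}. In each region he deforms
a Riemann-Hilbert (RH) problem, solves a model problem, matches it with Airy
parametrices, and applies the theory of small-norm RH problems. Related later
results \cite{DK,GKK} also rest on asymptotic RH analysis, and we know of no
other proof.

In this paper we derive both theorems of \cite{C} from the linear differential
equation associated with \eqref{PI2}, using classical function theory. Put
\[
s=x|t|^{-3/2},\qquad s_-=-2\sqrt3,\qquad s_+=\frac{2\sqrt{15}}{27}.
\]

\begin{theorem}[Algebraic region]\label{thm:alg}
Let either $t<0$ and $s\in\mathbb R$, or $t>0$ and
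$s\in\mathbb R\setminus[s_-,s_+]$. Denote by $z_0(s)$ the real root of
$z_0^3=24\sgn(t)z_0-48s$ with $sz_0\le0$. Then
\begin{equation}\label{alg}
y(s|t|^{3/2},t)=\frac{z_0(s)}2|t|^{1/2}+\bigO(|t|^{-5/4}).
\end{equation}
This is uniform for $s\in\mathbb R$ as $t\to-\infty$, and uniform for $s$
bounded away from $[s_-,s_+]$ as $t\to+\infty$.
\end{theorem}

\begin{remark}
The real root is called unique in \cite{C}. For $t>0$ and
$s_+<s\le2\sqrt2/3$ there are also positive roots, and the condition
$sz_0\le0$ selects the intended one.
\end{remark}

Inside the zone we need the modulation equations
\begin{align}
&(\beta_1+\beta_2+\beta_3)^2+2(\beta_1^2+\beta_2^2+\beta_3^2)=120,\label{mod1}\\
&(\beta_1+\beta_2+\beta_3)^3-4(\beta_1^3+\beta_2^3+\beta_3^3)=360s,\label{mod2}\\
&\int_{\beta_3}^{\beta_2}(\xi-\alpha)
\sqrt{(\xi-\beta_3)(\beta_2-\xi)(\beta_1-\xi)}\,d\xi=0,\qquad
\alpha=-\tfrac12(\beta_1+\beta_2+\beta_3).\label{mod3}
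\end{align}
Let $K,K',E$ be the complete elliptic integrals of modulus
$\sigma=\sqrt{(\beta_2-\beta_3)/(\beta_1-\beta_3)}$, let
$\theta(z)=\sum_{m\in\mathbb Z}e^{2\pi imz+\pi i\tau m^2}$ with $\tau=iK'/K$,
and set
\[
C=\frac{2K}{\sqrt{\beta_1-\beta_3}},\qquad
\Omega=\frac1{15}\int_{\beta_2}^{\beta_1}(\xi-\alpha)
\sqrt{(\xi-\beta_3)(\xi-\beta_2)(\beta_1-\xi)}\,d\xi .
\]

\begin{theorem}[Elliptic region]\label{thm:ell}
Let $s\in(s_-,s_+)$, and let $\beta_3<\alpha<\beta_2<\beta_1$ satisfy
\eqref{mod1}--\eqref{mod3}. As $t\to+\infty$,
\begin{equation}\label{ell}
y(st^{3/2},t)=t^{1/2}\left[\frac{\beta_3+\beta_2-\beta_1}2
+(\beta_1-\beta_3)\frac EK
+\frac1{C^2}(\log\theta)''\Bigl(\frac{t^{7/4}\Omega}{2\pi}\Bigr)\right]
+\bigO(t^{-5/4}),
\end{equation}
uniformly for $s$ in compact subsets of $(s_-,s_+)$.
\end{theorem}

\begin{remark}
The errors stated in \cite{C} are $\bigO(|t|^{-1})$ in \eqref{alg} and
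$\bigO(t^{-1/2})$ in \eqref{ell}. The better exponent is a by-product, and we
do not claim that it is out of reach of steepest descent.
\end{remark}

Several of our tools are borrowed. The $g$-functions are those of \cite{C}.
The matrix $M$ below is an analogue of the Weyl matrix of spectral theory, and
it is standard in work on loop equations \cite{BBE}. Its positivity is akin to
the one behind the vanishing lemma in \cite{CV}. Identifying an $n$-th root
limit by the maximum principle is a usual device in potential theory \cite{ST}.
The passage from Liouville-Green approximations to period relations, and then
to Jacobi inversion, is known from the isomonodromy method \cite{Kit} and from
the work of Nuttall \cite{N} and Mart\'{\i}nez-Finkelshtein, Rakhmanov, and
Suetin \cite{MRS} on Pad\'e approximants. The last paper is the closest model
for Section \ref{sec:ell}. There the accessory parameters are assumed bounded
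and the limiting curve comes from Stahl's theorem. Our main observation is that
for ${\rm P}_{\rm I}^2$ one Poisson formula supplies both facts. A different way
to avoid local parametrices, within the steepest descent method, is due to
Piorkowski \cite{Pio}.

\subsection{Riemann-Hilbert problem and Lax equation for ${\rm P}_{\rm I}^2$}
\label{sec:RH}
We recall how $y$ is defined. Let $\Gamma$ consist of the real line and the
rays $\arg\zeta=\pm6\pi/7$, all oriented from left to right, and let
$\sigma_3=\operatorname{diag}(1,-1)$.

\subsubsection*{RH problem for $Y$:}
\begin{itemize}
\item[(a)] $Y$ is analytic in $\mathbb C\setminus\Gamma$ and bounded near $0$.
\item[(b)] $Y_-^{-1}Y_+$ equals
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ on $\mathbb R^+$,
$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ on the two rays, and
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on $\mathbb R^-$.
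\item[(c)] Uniformly as $\zeta\to\infty$,
$Y(\zeta)=(I+A_1\zeta^{-1}+\bigO(\zeta^{-2}))\zeta^{-\sigma_3/4}N
e^{-\phi(\zeta)\sigma_3}$, where
\[
N=\frac1{\sqrt2}\begin{pmatrix}1&1\\-1&1\end{pmatrix}e^{-\pi i\sigma_3/4},\qquad
\phi(\zeta)=\frac1{105}\zeta^{7/2}-\frac t3\zeta^{3/2}+x\zeta^{1/2}.
\]
\end{itemize}
We quote the following from \cite[Sections 1.3 and 2]{CV}. For real $x,t$ this
problem has a unique solution, $\det Y=1$, $A_1$ is real, and
$y=2A_{1,11}-A_{1,12}^2$. With
$Q=\left(\begin{smallmatrix}1&0\\A_{1,12}&1\end{smallmatrix}\right)$ one has
$(QY)'=\frac1{30}\,\mathcal U\,QY$, where $\mathcal U$ is traceless and
\begin{equation}\label{Lax}
\begin{aligned}
\mathcal U_{11}&=-\tfrac12y_x\zeta-\tfrac32yy_x-\tfrac18y_{xxx},\\
\mathcal U_{12}&=\zeta^2+y\zeta+\tfrac32y^2+\tfrac14y_{xx}-15t,\\
\mathcal U_{21}&=\zeta^3-y\zeta^2-(\tfrac12y^2+\tfrac14y_{xx}+15t)\zeta
+2y^3-\tfrac14y_x^2+\tfrac12yy_{xx}+30x.
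\end{aligned}
\end{equation}
In particular $Y$ continues from the sector $0<\arg\zeta<6\pi/7$ to an entire
function $Y_1$. We use nothing else about $y$, not even its behavior as
$x\to\pm\infty$.

\subsubsection*{Outline}
Section \ref{sec:alg} proves Theorem \ref{thm:alg}. Propositions
\ref{prop:pos}--\ref{prop:div} in that section apply to both regions. Section
\ref{sec:ell} adds the computation of the phase and proves Theorem
\ref{thm:ell}. Section \ref{sec:crit} comments on the edges of the zone.

\section{Algebraic region}\label{sec:alg}
Throughout, $\mathbb C^+$ is the open upper half plane, imaginary parts of
matrices are taken entrywise, and $f^*(\zeta)=\overline{f(\bar\zeta)}$, without
transposition. Estimates for polynomials refer to their coefficients.

\subsection{Construction of the $g$-function}
Let $p$ and $R$ be real monic polynomials, where $R$ has odd degree and simple
real zeros, the largest being $\beta$. Put $\Sigma=\{\xi\in\mathbb R:R(\xi)\le0\}$.
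Let $w=R^{1/2}$ be analytic off $\Sigma$ and positive on $(\beta,\infty)$, and
define
\[
g(\zeta)=\int_\beta^\zeta p(z)w(z)\,dz,\qquad \Im\zeta\ge0,
\]
with boundary values from above. We extend $\Re g$ to $\mathbb C$ symmetrically
in the real axis. We call $(p,R)$ \emph{admissible} for $(X,T)\in\mathbb R^2$ if
\begin{align}
&p^2R=\zeta^5-30T\zeta^3+30X\zeta^2+\bigO(\zeta)
\quad\text{as }\zeta\to\infty,\label{g1}\\
&\Re g=0\text{ and }\Im g'\ge0\text{ on }\Sigma,\qquad
\Re g>0\text{ on }\mathbb R\setminus\Sigma.\label{g2}
\end{align}
The Laplacian of $-\Re g$ is the measure $2\Im g'(\xi)\,d\xi$ on $\Sigma$. So
for an admissible pair, $-\Re g$ is subharmonic in $\mathbb C$ and harmonic off
$\Sigma$.

\begin{proposition}\label{prop:galg}
Let $T\le0$, or let $T>0$ and $XT^{-3/2}\notin[s_-,s_+]$. Let $z$ be the real
root of $z^3=24Tz-48X$ with $Xz\le0$. Then
\[
p=\zeta^2+\tfrac12z\zeta+\tfrac38z^2-15T,\qquad R=\zeta-z
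\]
is admissible, and $p$ has no zeros on $\Sigma$ unless $X=T=0$.
\end{proposition}
\begin{proof}
Multiplying out gives \eqref{g1}. With $\xi=\zeta-z$ we have
\[
p=\xi^2+\tfrac52z\xi+\tfrac{15}8(z^2-8T),\qquad
\xi^{-3/2}g=\tfrac27\xi^2+z\xi+\tfrac54(z^2-8T).
\]
The case $X=T=z=0$ is clear. Otherwise it suffices to show that the first
quadratic is positive for $\xi\le0$ and the second for $\xi>0$. Their
discriminants are $\frac54(48T-z^2)$ and $\frac17(80T-3z^2)$. Both are negative
if $T\le0$. If $T>0$, the hypothesis says that $z>\sqrt{48T}$ or
$z<-\sqrt{80T/3}$. In the first case both discriminants are again negative. In
the other case the second one is negative, and $p\ge\frac{15}8(z^2-8T)>0$ for
$\xi\le0$.
\end{proof}

\subsection{Rescaling and positivity}
For a scale $\Lambda>0$ put
\[
n=\frac{\Lambda^{7/2}}{30},\qquad X=\frac x{\Lambda^3},\qquad
T=\frac t{\Lambda^2},\qquad
y_k=\frac{\partial_x^ky}{\Lambda^{1+k/2}}\quad(k=0,\dots,3).
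\]
Let $U$ be the matrix \eqref{Lax} with $X,T,y_k$ in place of
$x,t,\partial_x^ky$. Let $u$ and $v$ be the columns of the entire matrix
$\Phi(\zeta)=\Lambda^{\sigma_3/4}QY_1(\Lambda\zeta)e^{\pi i\sigma_3/4}$, which
has determinant $1$. By \eqref{Lax},
\begin{equation}\label{ODE}
\Phi'=nU\Phi,\qquad P:=-\det U=\zeta^5-30T\zeta^3+30X\zeta^2+\bigO(\zeta).
\end{equation}
Our main object is
\begin{equation}\label{M}
M=\Phi\sigma_3\Phi^{-1}=(uv^{\mathsf T}+vu^{\mathsf T})J,\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
It satisfies $Mu=u$, $Mv=-v$, and $M'=n[U,M]$.

\begin{proposition}\label{prop:pos}
We have $u=u^*$ and $v-v^*=-iu$. Moreover $\Im M=-uu^{\mathsf T}J$ on
$\mathbb R$, and
\begin{equation}\label{Poisson}
\Im M(\zeta)=-\frac1\pi\int_{\mathbb R}\frac{\Im\zeta}{|\xi-\zeta|^2}\,
u(\xi)u(\xi)^{\mathsf T}J\,d\xi,\qquad\zeta\in\mathbb C^+.
\end{equation}
\end{proposition}
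\begin{proof}
Let $Z=Ye^{\pi i\sigma_3/4}$. Its jump matrices $V$ satisfy
$\overline V=V^{-1}$, and $Ne^{\pi i\sigma_3/4}$ is real. Hence $Z^*$ solves the
same RH problem as $Z$, and $Z^*=Z$. The jump on $\mathbb R^+$ now reads
$\Phi=\Phi^*\left(\begin{smallmatrix}1&-i\\0&1\end{smallmatrix}\right)$. This
gives the identities for $u$ and $v$, and by \eqref{M} the value of $\Im M$ on
$\mathbb R$.

Fix $x,t,\Lambda$. Up to conjugation by a constant matrix,
$M(\zeta/\Lambda)=Y(\zeta)SY(\zeta)^{-1}$, where $S=\sigma_3$ for
$0<\arg\zeta<6\pi/7$ and
$S=\left(\begin{smallmatrix}1&0\\2&-1\end{smallmatrix}\right)$ for
$6\pi/7<\arg\zeta<\pi$. The only non-constant entry of
$e^{-\phi\sigma_3}Se^{\phi\sigma_3}$ is $2e^{2\phi}$, in the second sector. It is
bounded, since for $0\le\chi\le\pi/7$ and large $\rho$,
\[
\Re\phi(\rho e^{i(\pi-\chi)})
=-\tfrac1{105}\rho^{7/2}\sin\tfrac{7\chi}2+\bigO(\rho^{3/2}\chi)\le0 .
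\]
So (c) gives $M=\bigO(1+|\zeta|^{1/2})$ in $\mathbb C^+$. The difference of the
two sides of \eqref{Poisson} is therefore harmonic, of sublinear growth, and
zero on $\mathbb R$. It vanishes by reflection and Liouville's theorem.
\end{proof}

\subsection{Limit of the spectral curve}
An estimate is uniform if every sequence of parameters has a subsequence along
which it holds with some constant. We therefore work along a sequence
$(x,t,\Lambda)$ with $\Lambda\to\infty$, pass to subsequences whenever
convenient, and mark limits by a subscript $\infty$.

\begin{proposition}\label{prop:lim}
Suppose that $X,T,y_0,\dots,y_3$ converge, and let $(p_\infty,R_\infty)$ be
admissible for $(X_\infty,T_\infty)$, with associated $g_\infty$ and
$\Sigma_\infty$. Then along a subsequence
\begin{equation}\label{lim}
\tfrac1n\log|u|\to-\Re g_\infty\ \text{ in }\mathbb C,\qquad
M\to M_\infty\ \text{ in }\mathbb C^+,\qquad U_\infty=-g_\infty'M_\infty,
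\end{equation}
with locally uniform convergence. In particular $P_\infty=p_\infty^2R_\infty$.
Furthermore $M_\infty(i\eta)=\bigO(1/\eta)$ as $\eta\downarrow0$.
\end{proposition}
\begin{proof}
\emph{Convergence of $M$.} By \eqref{Poisson},
\begin{equation}\label{mass}
\frac1\pi\int_{\mathbb R}\frac{|u|^2\,d\xi}{1+\xi^2}
=\tr\bigl(\Im M(i)J\bigr)\le2\|M(i)\|,\qquad
M'(\zeta)=-\frac1\pi\int_{\mathbb R}\frac{uu^{\mathsf T}J\,d\xi}{(\xi-\zeta)^2}.
\end{equation}
As $|\xi-i|\le|\xi-\zeta|+|\zeta-i|$, it follows that
\begin{equation}\label{Mprime}
\|M'(\zeta)\|\le2\|M(i)\|\left(1+\frac{|\zeta-i|}{\Im\zeta}\right)^2 .
\end{equation}
By Montel's theorem we may assume that $M/\|M(i)\|$ converges in $\mathbb C^+$.
The limit is traceless and not identically zero, and it commutes with
$U_\infty$ because $[U,M]=M'/n$. At a generic point it is thus a non-zero
multiple of $U_\infty$, and so it is invertible. Since $\det M=-1$, this shows
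that $\|M(i)\|$ is bounded. Hence $M\to M_\infty$, and
$U_\infty=\lambda_\infty M_\infty$ with
$\lambda_\infty=\frac12\tr(U_\infty M_\infty)$ and $\lambda_\infty^2=P_\infty$.
Integrating \eqref{Mprime} gives the bound on $M_\infty(i\eta)$.

\emph{Convergence of $\frac1n\log|u|$.} These functions are subharmonic and
symmetric in the real axis, and their gradients are bounded by $\|U\|$. We may
assume that they converge locally uniformly to a limit $h$, a priori possibly
$h\equiv\pm\infty$. By \eqref{mass}, $h\le0$ on $\mathbb R$.

Suppose that $h(\xi_0)<0$ at a real point. Then $u\to0$ uniformly near $\xi_0$,
and \eqref{Poisson} and \eqref{mass} give
$\Im M_\infty(\zeta)=\bigO(\Im\zeta)$ there. By the reflection principle,
$M_\infty$ and $\lambda_\infty$ are analytic near $\xi_0$ and real on the axis,
so $P_\infty(\xi_0)\ge0$. Consequently $h=0$ far out on the negative axis. In
particular $h$ is finite, continuous, and subharmonic. Since $Mu=u$, we have
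locally uniformly in $\mathbb C^+$
\[
2\partial_\zeta\bigl(\tfrac1n\log|u|\bigr)
=\frac{\bar u^{\mathsf T}Uu}{|u|^2}\to\lambda_\infty .
\]
Thus $h$ is the real part of a primitive of $\lambda_\infty$ in $\mathbb C^+$.
By the reflection just made, $h$ is harmonic outside
$\Sigma'=\{\xi\in\mathbb R:h(\xi)=0\}$.

\emph{Identification of $h$.} By \eqref{g1} and \eqref{ODE},
$\lambda_\infty=\pm g_\infty'+\bigO(\zeta^{-3/2})$ at infinity, so
$h=\pm\Re g_\infty+\text{const}+o(1)$. The sign is minus because $h\le0$ on
$\mathbb R^+$. The constant is zero because both functions vanish far out on
$\mathbb R^-$. So $H=h+\Re g_\infty$ tends to $0$ at infinity. Now $H$ is
subharmonic off $\Sigma_\infty$ and $H\le0$ on $\Sigma_\infty$, while $H$ is
superharmonic off $\Sigma'$ and $H\ge0$ on $\Sigma'$. The maximum principle
gives $H\equiv0$, and hence $\lambda_\infty=-g_\infty'$.
\end{proof}

\begin{corollary}\label{cor:bound}
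If $\Lambda\to\infty$ and $X,T$ are bounded, then $y_0,\dots,y_3$ are bounded.
\end{corollary}
\begin{proof}
Otherwise $\rho=\max_k|y_k|^{2/(k+2)}\to\infty$ along a subsequence. Replace
$\Lambda$ by $\rho\Lambda$. Then $\max_k|y_k|=1$ and $X,T\to0$. Proposition
\ref{prop:lim} with $g_\infty'=\zeta^{5/2}$ gives
$U_\infty(i\eta)=\bigO(\eta^{3/2})$, so $\zeta^2$ divides $U_\infty$. By the
first two lines of \eqref{Lax} all $y_k$ tend to $0$, a contradiction.
\end{proof}

\subsection{Liouville-Green approximation}\label{sec:LG}
From now on we assume that each $(X,T)$ in our sequence comes with an
admissible pair $(p,R)$, that these data converge, that $(p_\infty,R_\infty)$ is
admissible, and that $p_\infty$ has no zeros on $\Sigma_\infty$. By Corollary
\ref{cor:bound} we may suppose that the $y_k$ converge and that \eqref{lim}
holds. Put
\begin{equation}\label{eps}
\ell=P-p^2R,\qquad \e=\|\ell\|+1/n .
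\end{equation}
The polynomial $\ell$ is real and has degree at most one, and $\e\to0$ by
Proposition \ref{prop:lim}.

Call a point \emph{regular} if neither $P_\infty$ nor $U_{\infty,12}$ vanishes
there. Near such a point, choose a branch $\lambda$ of $P^{1/2}$. The
eigenvectors of $U$ for the eigenvalues $\pm\lambda$ are
\[
e_\pm=(1,m_\pm)^{\mathsf T},\qquad m_\pm=\frac{\pm\lambda-U_{11}}{U_{12}},
\]
and they converge to a basis of $\mathbb C^2$.

\begin{proposition}\label{prop:LG}
Let $\zeta_0$ be regular with $\Im\zeta_0\ge0$. Let either $f=v$ and
$\lambda(\zeta_0)\to g_\infty'(\zeta_0)$, or else $f=u$,
$\lambda(\zeta_0)\to-g_\infty'(\zeta_0)$, and $\zeta_0\notin\Sigma_\infty$. Write
$f=ae_++be_-$. Then on a fixed disk around $\zeta_0$ and for large $n$, we have
$a\ne0$ and
\begin{equation}\label{LG}
\frac ba=\bigO(1/n),\qquad
\frac{a'}a=n\lambda-\frac{m_+'}{m_+-m_-}+\bigO(1/n).
\end{equation}
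\end{proposition}
\begin{proof}
With $q=b/a$, the equation $f'=nUf$ becomes
\begin{equation}\label{Riccati}
\frac{a'}a=n\lambda-\frac{m_+'+qm_-'}{m_+-m_-},\qquad
q'=-2n\lambda q+(1+q)\frac{m_+'+qm_-'}{m_+-m_-}.
\end{equation}
By \eqref{lim} and $Mu=u$, $Mv=-v$, the vector $(U-\lambda)f=-2\lambda be_-$ is
$o(|f|)$ on compact subsets of $\mathbb C^+$ near $\zeta_0$. So $q\to0$ on such
sets.

Choose a direction $d$, $|d|=1$, with $\lim\Re(\lambda(\zeta_0)d)>0$. If
$\zeta_0$ is real we can also arrange $\Im d<0$, because $\lim\lambda(\zeta_0)$
is then real or, by \eqref{g2}, positive imaginary. Every $\zeta$ close to
$\zeta_0$ is the endpoint of a short segment of fixed length and direction $d$,
and these segments start in a compact subset of $\mathbb C^+$. Along them, as
long as $|q|\le1$, the upper derivative of $|q|$ is at most $-c_1n|q|+c_2$, with
constants $c_1,c_2>0$. Hence $|q|$ stays below $1$, so that $a\neq0$, and
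$q(\zeta)=\bigO(1/n)$. The first equation in \eqref{Riccati} gives the rest.
\end{proof}

\subsection{Final step}
\begin{proposition}\label{prop:div}
Divide $U$ by $p$ with remainder: $U=pL+r$, $\deg r<\deg p$. Then
$r=\bigO(\e)$, and the remainder of $\ell$ modulo $p$ is $\bigO(\e^2)$.
\end{proposition}
\begin{proof}
Fix a simple closed contour $\gamma$ of regular points, symmetric in
$\mathbb R$, with the zeros of $p_\infty$ inside and $\Sigma_\infty$ outside. Let
$\gamma^+$ be its closed upper half, and let $\lambda=pw+\bigO(\e)$ be the
branch of $P^{1/2}$ near $pw$. On $\gamma^+$, Proposition \ref{prop:LG} shows
that the eigenlines of $M$ are within $\bigO(1/n)$ of the corresponding
eigenlines of $-U/\lambda$. Both matrices have eigenvalues $\pm1$, so
$U/p=-wM+\bigO(\e)$. For $k=0,1$ we get
\[
\oint_\gamma\zeta^k\frac rp\,d\zeta
=2i\Im\int_{\gamma^+}\zeta^k\frac Up\,d\zeta
=-2i\Im\int_{\gamma^+}\zeta^kwM\,d\zeta+\bigO(\e).
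\]
Deform $\gamma^+$ to a real segment. There $w$ is real, and
$\Im M=-uu^{\mathsf T}J$ is exponentially small by \eqref{lim} and \eqref{g2}.
So the integrals on the left are $\bigO(\e)$. Up to the factor $2\pi i$ they are
the first two Laurent coefficients of $r/p$ at infinity, and $\deg p\le2$. Hence
$r=\bigO(\e)$. Finally, $\ell\equiv-\det U\equiv-\det r$ modulo $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Take $\Lambda=\max(|x|^{1/3},|t|^{1/2})$, so that $\max(|X|,|T|)=1$, and take
$z,p,R$ from Proposition \ref{prop:galg}. Along a subsequence $X,T,z$ converge.
The limit $(X_\infty,T_\infty)$ is not $(0,0)$, and it satisfies the hypothesis
of that proposition, since $s$ stays away from $[s_-,s_+]$ when $t>0$. So the
assumptions of Section \ref{sec:LG} hold.

As $\deg\ell<\deg p$, Proposition \ref{prop:div} gives $\ell=\bigO(\e^2)$, and
then $\e=\bigO(1/n)$ by \eqref{eps}. The coefficient of $\zeta$ in
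$r_{12}=U_{12}-p$ is $y_0-z/2$. Therefore
$y=\Lambda z/2+\bigO(\Lambda^{-5/2})$. This implies \eqref{alg}, because
$\Lambda z=|t|^{1/2}z_0(s)$ and $\Lambda\ge|t|^{1/2}$.
\end{proof}

\section{Elliptic region}\label{sec:ell}
Now we take $\Lambda=t^{1/2}$, so that $(X,T)=(s,1)$ and $n=t^{7/4}/30$.

\subsection{Construction of the $g$-function and modulation equations}
\begin{proposition}\label{prop:gell}
If $\beta_3<\alpha<\beta_2<\beta_1$ satisfy \eqref{mod1}--\eqref{mod3}, then
\[
p=\zeta-\alpha,\qquad R=(\zeta-\beta_1)(\zeta-\beta_2)(\zeta-\beta_3)
\]
is admissible for $(s,1)$. For $s$ in a compact subset of $(s_-,s_+)$, these
solutions stay in a compact subset of $\{\beta_3<\alpha<\beta_2<\beta_1\}$.
\end{proposition}
\begin{proof}
The first three power sums of the zeros of $p^2R$ are $0$, $60$, and $-90s$,
which is \eqref{g1}. On $(\beta_2,\beta_1)$, $(\beta_3,\beta_2)$, and
$(-\infty,\beta_3)$, the boundary value of $w/|w|$ is $i$, $-1$, and $-i$,
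respectively. So $g'$ is positive imaginary inside $\Sigma$. On
$(\beta_3,\beta_2)$ the function $\Re g$ first increases and then decreases, and
its end values agree by \eqref{mod3}. Also $g'>0$ on $(\beta_1,\infty)$. This
proves \eqref{g2}.

Put $\Delta=\beta_1-\beta_3$, so that $\beta_2=\beta_3+\sigma^2\Delta$. The two
equations in \eqref{mod3} say that $\alpha=\beta_3+\sigma^2F(\sigma)\Delta$ and
$5\beta_3=-(1+\sigma^2+2\sigma^2F(\sigma))\Delta$. Here $F(\sigma)\in(0,1)$ is
the mean of $\xi$ on $[0,1]$ for the weight $\sqrt{\xi(1-\xi)(1-\sigma^2\xi)}$.
Then \eqref{mod1} determines $\Delta>0$ and \eqref{mod2} determines $s$. All
these quantities are continuous functions of $\sigma\in[0,1]$. Using
$F(1)=3/7$, we find
\begin{align*}
\sigma=0:&\quad(\beta_3,\alpha,\beta_2,\beta_1)=\sqrt3\,(-1,-1,-1,4),
&&s=s_-,\\
\sigma=1:&\quad(\beta_3,\alpha,\beta_2,\beta_1)=\tfrac{\sqrt{15}}3(-4,-1,3,3),
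&&s=s_+.
\end{align*}
So $\sigma$ stays away from $0$ and $1$ when $s$ stays away from $s_\pm$.
\end{proof}

Along a subsequence the assumptions of Section \ref{sec:LG} thus hold.
Proposition \ref{prop:div} gives $U=pL+\bigO(\e)$. Writing $L_{11}=\nu$ and
$L_{12}=\zeta-\mu$, with constants $\mu,\nu$, we have
\begin{equation}\label{munu}
U_{11}=\nu p+\bigO(\e),\qquad U_{12}=(\zeta-\mu)p+\bigO(\e),\qquad
y_0=-\alpha-\mu+\bigO(\e).
\end{equation}
Moreover $-\det L=R+\bigO(\e)$, which at $\zeta=\mu$ reads
$\nu^2=R(\mu)+\bigO(\e)$. The curve $\nu^2=R_\infty(\mu)$ is smooth. So after
changing $\mu$ or $\nu$ by $\bigO(\e)$, which preserves \eqref{munu}, we have
$\nu^2=R(\mu)$ exactly. The same proposition gives
\begin{equation}\label{kappa}
\ell=\kappa p+\bigO(\e^2),\qquad\kappa\in\mathbb R.
\end{equation}
It remains to find $\mu$.

\subsection{Period relations}
We uniformize the curve $w^2=R(\zeta)$ by
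\[
\zeta=\wp(z)-\tfrac23\alpha,\qquad 2w=\wp'(z),\qquad dz=\frac{d\zeta}{2w}.
\]
The half-periods are $\omega_1=K/\sqrt{\beta_1-\beta_3}$ and
$\omega_2=\tau\omega_1$. Let $z_*$ be a point of the period rectangle centered
at $0$ that corresponds to $(\mu,\nu)$. It stays away from $0$, since $\mu$ is
bounded. Write $\zeta_W,\sigma_W$ for the Weierstrass functions, with
$\zeta_W=\sigma_W'/\sigma_W$, and $\eta_j=\zeta_W(\omega_j)$. We use the
classical identities \cite[\S23.2, \S23.10]{DLMF}
\begin{align}
&\frac12\,\frac{\wp'(z)-\wp'(z_*)}{\wp(z)-\wp(z_*)}
=\zeta_W(z+z_*)-\zeta_W(z)-\zeta_W(z_*),\label{add}\\
&\sigma_W(z+2\omega_j)=-e^{2\eta_j(z+\omega_j)}\sigma_W(z),\qquad
\eta_1\omega_2-\eta_2\omega_1=\tfrac12\pi i.\label{Leg}
\end{align}

\begin{proposition}\label{prop:per}
Modulo $2\pi i\mathbb Z$, and for one choice of the sign,
\begin{align}
2\omega_1\bigl(n\kappa-\zeta_W(z_*)\bigr)+2\eta_1z_*
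&\equiv\pi i+\bigO(n\e^2),\label{per1}\\
2\omega_2\bigl(n\kappa-\zeta_W(z_*)\bigr)+2\eta_2z_*
&\equiv\pi i\pm it^{7/4}\Omega+\bigO(n\e^2).\label{per2}
\end{align}
\end{proposition}
\begin{proof}
Fix two rectangular contours of regular points, symmetric in $\mathbb R$. The
first, $\gamma_1$, surrounds $[\beta_3,\beta_2]$ but not $\beta_1$. The second,
$\gamma_2$, surrounds $[\beta_2,\beta_1]$ but not $\beta_3$. On each, let
$\tilde w$ be the continuous branch of $R^{1/2}$ that equals $-w$ in the lower
half plane. In $\mathbb C^+$ we then have $\tilde w=w$ on $\gamma_1$ and
$\tilde w=-w$ on $\gamma_2$. Let $\lambda$ be the branch of $P^{1/2}$ near
$p\tilde w$. We claim that
\begin{equation}\label{wind}
\oint_{\gamma_j}\Bigl(n\lambda-\frac{m_+'}{m_+-m_-}\Bigr)d\zeta
\in2\pi i\mathbb Z+\bigO(1/n),\qquad j=1,2.
\end{equation}

Since $u=u^*$, the estimates \eqref{LG} for $u$ hold in the lower half plane
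too. They therefore hold on all of $\gamma_2$. There $a$ is single-valued and
non-zero, so $\oint a'/a\in2\pi i\mathbb Z$. This is \eqref{wind} for $j=2$.

On $\gamma_1$ we apply \eqref{LG} to $f=v$ where $\Im\zeta\ge-\rho$, and to
$f=-iu$ where $\Im\zeta\le-\rho$, with $\rho>0$ small and fixed. Let $\xi$ be
one of the two real points of $\gamma_1$. As $\Im g_\infty'(\xi)>0$, integrating
\eqref{LG} from $\xi+i\rho$ to $\xi-i\rho$ shows that
\[
\frac{|v^*(\xi-i\rho)|}{|v(\xi-i\rho)|}=\frac{|v(\xi+i\rho)|}{|v(\xi-i\rho)|}
\]
is exponentially small. But $-iu=v-v^*$. So at each of the two junctions, the
ratio of the two coefficients $a$ is exponentially close to $1$. Adding the
integrals of $a'/a$ over the two arcs proves \eqref{wind} for $j=1$.

Near the contours, \eqref{munu} and \eqref{kappa} give
\[
\lambda=p\tilde w+\frac\kappa{2\tilde w}+\bigO(\e^2),\qquad
m_\pm=\frac{\pm\tilde w-\nu}{\zeta-\mu}+\bigO(\e),
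\]
and by Cauchy's estimate the second formula may be differentiated. Because
$1/n\le\e\le n\e^2$, \eqref{wind} becomes
\[
n\oint_{\gamma_j}p\tilde w\,d\zeta-\oint_{\gamma_j}\frac{R'}{4R}\,d\zeta
+\oint_{\gamma_j}\Bigl(n\kappa+\frac{\tilde w-\nu}{\zeta-\mu}\Bigr)
\frac{d\zeta}{2\tilde w}\in2\pi i\mathbb Z+\bigO(n\e^2).
\]
Orient $\gamma_j$ so that $z$ increases by $2\omega_j$ along the path
$(\zeta,\tilde w)$. The first term is $0$ for $j=1$ by \eqref{mod3}, and it is
$\pm it^{7/4}\Omega$ for $j=2$. The second is $\pm\pi i$, as $\gamma_j$ encloses
two zeros of $R$. The quotient $(\tilde w-\nu)/(\zeta-\mu)$ is the left side of
\eqref{add}. So by \eqref{Leg} the third term is
$2\omega_j(n\kappa-\zeta_W(z_*))+2\eta_jz_*$ modulo $2\pi i$.
\end{proof}

\subsection{Final step}
\begin{proof}[Proof of Theorem \ref{thm:ell}]
The numbers $\kappa$ and $\omega_1$ are real, and $z_*$ and $\zeta_W(z_*)$ are
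bounded. The real part of \eqref{per1} thus gives $\kappa=\bigO(1/n+\e^2)$. By
\eqref{eps} and \eqref{kappa}, $\e=\bigO(1/n+\e^2)$. Since $\e\to0$, we conclude
that $\e=\bigO(1/n)$.

Now subtract $\omega_1$ times \eqref{per2} from $\omega_2$ times \eqref{per1}.
The terms with $n\kappa-\zeta_W(z_*)$ cancel, and Legendre's relation in
\eqref{Leg} leaves
\[
z_*\equiv\omega_1+\omega_2\pm2\omega_1c+\bigO(1/n)
\pmod{2\omega_1\mathbb Z+2\omega_2\mathbb Z},\qquad
c=\frac{t^{7/4}\Omega}{2\pi}.
\]
Near the line $\omega_2+\mathbb R$ the derivative of $\wp$ is uniformly bounded,
and \cite[\S23.6(ii), \S22.4]{DLMF}
\[
\wp(\omega_2+z)-\tfrac23\alpha=\beta_1-(\beta_1-\beta_3)\dn^2(Kz/\omega_1).
\]
As $\dn$ is even about $K$, the sign of $c$ is irrelevant. By \eqref{munu},
\[
y_0=\frac{\beta_3+\beta_2-\beta_1}2+(\beta_1-\beta_3)\dn^2(K+2Kc)+\bigO(1/n).
\]
Jacobi's formula \cite[\S22.16]{DLMF} states that
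$(\log\theta)''(c)=4K^2\bigl(\dn^2(K+2Kc)-E/K\bigr)$. Since $y=t^{1/2}y_0$ and
$n=t^{7/4}/30$, we obtain \eqref{ell}.
\end{proof}

\section{Remarks on the critical regimes}\label{sec:crit}
The distance from $s$ to $s_\pm$ is used in an essential way. At $s=s_-$, the
polynomial $p$ of Proposition \ref{prop:galg} has a double zero at
$-\sqrt3\in\Sigma$, so the contour in Proposition \ref{prop:div} does not exist.
At $s=s_+$, the function $g$ vanishes at $\sqrt{15}\notin\Sigma$, so \eqref{lim}
no longer shows that $u$ is exponentially small there. For these two transitions,
Painlev\'e II and solitonic expansions are stated in \cite{C} with an outline of
proof. They are not part of the two theorems proved there, and we make no claim
about them.

\end{document}
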